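\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\scope}{sc}
\DeclareMathOperator{\enc}{enc}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cG}{\mathcal{G}}
\numberwithin{equation}{section}

\title{Exponential lower bounds for knowledge compilation with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A knowledge compiler or an exact model counter can save exponentially much work by identifying subproblems that agree up to a renaming of literals. The representations obtained in this way are very succinct, and the known methods for proving lower bounds in knowledge compilation do not apply to them. To our knowledge, it has not been ruled out unconditionally that every CNF formula has such a representation of polynomial size.

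We rule this out. We give explicit CNF formulas with $n$ variables and $O(n)$ clauses of bounded width for which every decomposable circuit has size $2^{\Omega(n)}$, even if each wire may permute and negate the variables arbitrarily. This is optimal up to the constant in the exponent. It covers symmetry-driven decision diagrams and model counting with symmetric component caching. A probabilistic construction yields formulas of polynomial size for which the same bound holds when the wires may apply arbitrary invertible affine maps. We also show that lower bounds for free decision diagrams and for decision-DNNFs can always be transferred to the versions of these languages with renamings.
\end{abstract}

\section{Introduction}

In knowledge compilation, a propositional formula is translated into a form in which questions such as consistency or model counting are easy to answer. Most target languages in use are fragments of decomposable negation normal form (DNNF)~\cite{Darwiche,DarwicheMarquis}. The same languages describe the work of search-based model counters. Such a counter branches on variables, splits the remaining formula into independent components and stores solved components in a cache. Its trace is a decision-DNNF~\cite{HuangDarwiche}, so lower bounds on the size of representations are lower bounds on its running time.

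An ordinary cache helps only when the very same component appears again. Kitching and Bacchus~\cite{KitchingBacchus} proposed to reuse components up to symmetry, and the model counter SymGanak~\cite{SymGanak} does this by canonically labeling each component. The corresponding compilation languages are the symmetry-driven decision diagrams Sym-FBDD and Sym-DDG of Bart, Koriche, Lagniez and Marquis~\cite{Bart}. Each arc of such a diagram carries a permutation of the literals. These permutations need not be symmetries of the input formula, and a single node can stand for exponentially many different functions.

Without renamings, strong lower bounds are known. Bova, Capelli, Mengel and Slivovsky~\cite{BovaExpander} found CNF formulas of linear size that require DNNFs of size $2^{\Omega(n)}$. The general method is to extract a cover of the models by rectangles, with one rectangle for each gate~\cite{BovaCommunication}, and linear codes are standard examples that have no small cover~\cite{Duris}. With renamings, a gate no longer corresponds to one rectangle. Indeed, every linear code has a symmetry-driven diagram with a linear number of nodes, and DNNFs with renamings express NP-complete sets in polynomial size (Proposition~\ref{prop:power}). Lower bounds are known for some related models: for linear branching programs~\cite{Gryaznov}, where a node still computes a single function, and for diagrams modulo a group that read their variables in a fixed order~\cite{Quist}. We are not aware of an earlier unconditional superpolynomial lower bound for compiling CNF formulas into Sym-FBDD or any stronger language with unrestricted renamings.

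Here we prove a bound of $2^{\Omega(n)}$ for explicit formulas of linear size. It holds for all DNNFs with renamings, which need not be deterministic. It also holds for circuits that accept only models of the formula and are merely required to accept a $2^{-o(n)}$ fraction of them.

The proof isolates one property of the set of models: no renaming moves many models to other models. For a set with this property, any two uses of a gate agree on all but a few assignments. We can then fix one use of each gate and charge the discrepancies to the wires. To obtain such a set, we start from a low-density parity-check code. Since a code is invariant under translations, we add the conjunctions of pairs of coordinates along the edges of a robustly self-ordered graph in the sense of Goldreich and Wigderson~\cite{GoldreichWigderson}. Every dense set of models reveals almost all of this graph. A renaming that maps a dense set of models to models is therefore close to the identity, and the distance of the code forces it to fix each of these models.

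Destroying the symmetries of a hard formula is a familiar idea in proof complexity, where Urquhart~\cite{Urquhart} and Szeider~\cite{Szeider} used it against symmetry rules for resolution. Those symmetries act on clauses. Our renamings act on arbitrary sets of assignments chosen by the circuit, so asymmetry of the formula itself is not what is needed.

We prove two further results. The first allows all invertible affine maps over $\mathbb{F}_2$ in place of renamings. In this case our hard formulas have polynomial rather than linear size, and they are not explicit. The second is an encoding of Boolean functions that removes the advantage of renamings for decision diagrams. It shows that Sym-FBDD does not polynomially simulate decision-DNNF and that Sym-DDG does not polynomially simulate deterministic DNNF.

\section{Preliminaries}

\subsection{Formulas and compilation languages}

We write $[n]=\{1,\dots,n\}$, take logarithms to base~$2$ and identify $\bits$ with $\mathbb{F}_2$. A Boolean function is identified with its set of satisfying assignments, which we call its \emph{models}.

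A \emph{DNNF} is a circuit of conjunctions and disjunctions over literals and constants in which the inputs of each conjunction mention disjoint sets of variables. It is a \emph{d-DNNF} if the inputs of each disjunction have no common model. A \emph{decision-DNNF} is built from constants, such conjunctions, and decision nodes $(\neg x\wedge\alpha)\vee(x\wedge\beta)$ where $\alpha$ and $\beta$ do not mention~$x$. An \emph{FBDD} uses only constants and decision nodes.

A \emph{renaming} of $\bits^k$ is a map $\pi$ given by a permutation $\sigma$ of $[k]$ and signs $s_1,\dots,s_k\in\bits$ via $(\pi a)(\sigma(p))=a(p)+s_p$. The renamings form a subgroup of the group of affine bijections of $\bits^k$.

\subsection{Codes and graphs}

A \emph{code} is a linear subspace $L\subseteq\bits^V$. Its \emph{distance} is the least number of positions in which two distinct codewords differ. For $U\subseteq V$, let $\rk_L(U)$ be the dimension of the projection of $L$ to~$U$. We call $L$ \emph{$q$-sparse} if it is given by linear equations with at most $q$ variables each, such that every variable occurs in at most $q$ equations. We use three known constructions.

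\begin{theorem}[Sipser and Spielman~\cite{SipserSpielman}]\label{thm:codes}
For every $\eta>0$ there are $q\in\mathbb{N}$ and $\delta>0$ such that, for infinitely many $\ell$, a $q$-sparse code of length $\ell$, dimension at least $(1-\eta)\ell$ and distance at least $\delta\ell$ can be constructed in time polynomial in~$\ell$.
\end{theorem}

\begin{theorem}[Goldreich and Wigderson~\cite{GoldreichWigderson}]\label{thm:gw}
There are $d\in\mathbb{N}$ and $\gamma>0$ such that, for all sufficiently large $m$, one can construct in time polynomial in $m$ a graph $([m],E)$ of maximum degree at most $d$ with the following property. Every permutation $\theta$ of $[m]$ satisfies
\[|E\mathbin{\triangle}\theta(E)|\geq\gamma\cdot|\{v\in[m]\mid\theta(v)\neq v\}|.\]
\end{theorem}

\begin{theorem}[see, e.g., \cite{Alon}]\label{thm:expanders}
There are $d\in\mathbb{N}$ and $\beta>0$ such that, for all sufficiently large $m$, one can construct in time polynomial in $m$ a graph on $[m]$ of maximum degree at most $d$ in which at least $\beta|W|$ edges leave each set $W$ of at most $m/2$ vertices.
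\end{theorem}

We may use the same $d$ in the last two theorems.

\section{Compilation with renamings}

We describe all languages with renamings in one model. Since any wire may rename variables, it is convenient to refer to variables by their positions.

\begin{definition}
A \emph{circuit with renamings} is a directed acyclic graph with an output gate. Each gate $g$ computes a set $S_g\subseteq\bits^{k(g)}$ and has one of the following types, where $h$ and $h'$ are its (not necessarily distinct) children.
\begin{itemize}
\item \emph{Input:} $k(g)=0$, and $S_g$ is empty or consists of the empty word.
\item \emph{Decision:} $S_g=(\{0\}\times S_h)\cup(\{1\}\times S_{h'})$, where $k(h)=k(h')$.
\item \emph{Union:} $S_g=S_h\cup S_{h'}$, where $k(h)=k(h')$.
\item \emph{Product:} $S_g=S_h\times S_{h'}$.
\item \emph{Renaming:} $S_g=\pi(S_h)$ for a renaming $\pi$.
\end{itemize}
Its \emph{size} is the number of gates. A \emph{decision circuit} has no union gates. In a \emph{circuit with affine maps}, $\pi$ may be any affine bijection.
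\end{definition}

Consider a DNNF of size $s$ on $n$ variables whose arcs carry permutations of the literals, where conjunctions are required to be decomposable after these permutations have been applied. It translates into a circuit with renamings of size $O(ns)$. To see this, order the variables of each node and reduce the fan-in to two. Wherever a child of a disjunction or decision node lacks a variable, add that variable by a decision gate with two equal children. Under this translation a Sym-DDG becomes a decision circuit, and a Sym-FBDD becomes a decision circuit without product gates.

\paragraph{Symmetric component caching.}
Suppose that a model counter treats each subproblem in one of four ways. It branches on a variable, or splits the subproblem into parts with disjoint variables, or recognizes it as constant, or finds that its models are a renaming of the models of a subproblem solved before. Each of these steps contributes $O(n)$ gates to a decision circuit for the input. A lower bound of $2^{\Omega(n)}$ for circuits with renamings thus bounds the number of steps of the counter. This remains true if the counter makes optimal choices and is told free of charge which subproblems are unsatisfiable and which cache entries match.

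\paragraph{The power of renamings.}
The following observation shows why new hard functions are needed.

\begin{proposition}\label{prop:power}
Every code of length $n$ has a decision circuit with renamings of size $O(n)$ without product gates. If $S\subseteq\bits^n$ has a circuit with renamings of size $s$ and $H$ is a group of renamings, then $\bigcup_{\pi\in H}\pi(S)$ has one of size $s+O(n^2)$.
\end{proposition}

\begin{proof}
The codewords that start with $1$ form the empty set or a translate of those that start with~$0$. The first statement follows by induction. For the second, let $H$ act on the $2n$ literals. A chain of point stabilizers gives $H=T_1T_2\cdots T_n$ with $|T_i|\leq 2n$. Taking the union of the images under one set $T_i$ costs $O(n)$ gates.
\end{proof}

For example, the supergraphs of a fixed spanning cycle form a subcube. Hence the set of all Hamiltonian graphs on a given vertex set has a circuit with renamings of polynomial size. In contrast, our main result says that some very simple CNF formulas have no small circuit.

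\begin{theorem}\label{thm:main}
There is a constant $c>0$ and, for infinitely many $n$, a satisfiable CNF formula $F_n$ with $n$ variables such that the following hold.
\begin{enumerate}
\item $F_n$ can be constructed in time polynomial in $n$. The width of its clauses and the number of occurrences of each variable are bounded by a constant.
\item If $C$ is the set of models of $F_n$, then every circuit with renamings that computes a set $S\subseteq C$ has size at least $2^{cn}\cdot|S|/|C|$.
\end{enumerate}
In particular, every circuit with renamings for $F_n$ has size $2^{\Omega(n)}$.
\end{theorem}

We first reduce the theorem to a statement that does not mention circuits. In the rest of this section, $\cG_k$ denotes either the group of renamings of $\bits^k$ for all $k$, or the group of affine bijections of $\bits^k$ for all $k$. We say that $\pi\in\cG_n$ \emph{displaces} a point $a$ of a set $C\subseteq\bits^n$ if $\pi(a)\in C\setminus\{a\}$.

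\begin{definition}
Let $\tau\geq1$. A set $C\subseteq\bits^n$ is \emph{$\tau$-rigid} for $\cG_n$ if every $\pi\in\cG_n$ satisfies the following.
\begin{enumerate}
\item[(R1)] $\pi$ displaces at most $\tau$ points of $C$.
\item[(R2)] If $A_1\subseteq\bits^k$ and $A_2\subseteq\bits^{n-k}$ have at least two elements each and $\pi(A_1\times A_2)\subseteq C$, then $|A_1|\cdot|A_2|\leq\tau$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rigid}
Let $C$ be $\tau$-rigid for $\cG_n$. Every circuit that uses maps from the groups $\cG_k$ and computes a set $S\subseteq C$ has at least $|S|/(2\tau)$ gates.
\end{lemma}

\begin{proof}
An \emph{embedding} of a gate $g$ is a map $\iota\colon\bits^{k(g)}\to\bits^n$ of the form $\iota(a)=\pi(a,0,\dots,0)$ with $\pi\in\cG_n$ and $\iota(S_g)\subseteq C$. Suppose that $\iota$ and $\iota'$ are embeddings of $g$, given by $\pi$ and $\pi'$. If $a\in S_g$ and $\iota(a)\neq\iota'(a)$, then $\pi'\pi^{-1}$ displaces $\iota(a)$. So (R1) gives
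\begin{equation}\label{eq:two}
|\iota(S_g)\setminus\iota'(S_g)|\leq\tau.
\end{equation}
For each gate $g$ that has an embedding, fix one embedding $\iota_g$ and put $C_g=\iota_g(S_g)$. For the output gate take the identity. For gates without an embedding put $C_g=\emptyset$. Let $D_g$ be the set of points of $C_g$ that lie in $C_h$ for no child $h$ of $g$. Since the circuit is acyclic, $S$ is covered by the sets $D_g$. It remains to show that $|D_g|\leq2\tau$. This is clear if $g$ is an input gate or $C_g$ is empty.

The group $\cG_n$ contains all translations, all coordinate permutations, and $\rho\times\mathrm{id}$ for every $\rho\in\cG_k$ with $k\leq n$. Therefore, if we precompose $\iota_g$ with an element of $\cG_{k(g)}$ or fix some of its arguments, we again obtain a map of the required form.

If $g$ is a decision, union or renaming gate, it follows that $C_g$ is the union of at most two sets $\kappa(S_h)$, where $h$ is a child of $g$ and $\kappa$ is an embedding of $h$. The same holds for a product gate one of whose factors has a single element. By~\eqref{eq:two}, each set $\kappa(S_h)$ has at most $\tau$ points outside $C_h$. Finally, if both factors of a product gate have at least two elements, then $|C_g|\leq\tau$ by~(R2).
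\end{proof}

Our task is now to find sparse formulas whose set of models $C$ is $\tau$-rigid with $\tau=2^{-\Omega(n)}|C|$.

\section{The formula construction}\label{sec:construction}

\paragraph{The code.}
We need a sparse code in which every set of coordinates, however small, is nearly independent. This can be arranged by shortening a code of high rate.

\begin{lemma}\label{lem:code}
There are $q\in\mathbb{N}$ and $\delta>0$ such that, for infinitely many $m$, one can construct in polynomial time a $q$-sparse code $L\subseteq\bits^m$ of distance at least $\delta m$ with
\begin{equation}\label{eq:rank}
\rk_L(U)\geq0.99\,|U|\qquad\text{for all }U\subseteq[m].
\end{equation}
\end{lemma}

\begin{proof}
Take a code $L_0$ of length $\ell$ from Theorem~\ref{thm:codes} with $\eta=1/1000$. Let $U_0\subseteq[\ell]$ minimize $\rk_{L_0}(U)-0.99|U|$. This function is submodular, so $U_0$ can be found in polynomial time~\cite{GLS}. Comparing $U_0$ with the empty set gives
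\[|U_0|-\eta\ell\leq\rk_{L_0}(U_0)\leq0.99|U_0|,\]
and hence $|U_0|\leq\ell/10$. Let $L$ consist of the words of $L_0$ that vanish on $U_0$, restricted to the remaining $m\geq0.9\ell$ coordinates. This code is $q$-sparse and has distance at least $\delta\ell\geq\delta m$. By the choice of $U_0$, every set $U$ of remaining coordinates satisfies
\[\rk_L(U)=\rk_{L_0}(U\cup U_0)-\rk_{L_0}(U_0)\geq0.99|U|.\qedhere\]
\end{proof}

\paragraph{The formula.}
Let $L$ be as in the lemma, with $m$ large. Let $([m],E)$ be the graph from Theorem~\ref{thm:gw} and let $([m],E')$ be the expander from Theorem~\ref{thm:expanders}. For $u\in L$ we define an assignment $\enc(u)$ to the following variables:
\begin{align*}
x_i=x_i'&=u_i &&\text{for } i\in[m],\\
z_e&=u_i\wedge u_j &&\text{for } e=\{i,j\}\in E,\\
y_e&=u_i+u_j &&\text{for } e=\{i,j\}\in E'\setminus E.
\end{align*}
Put $C=\enc(L)$. Each variable $p$ has a \emph{scope} $\scope(p)\subseteq[m]$, which is $\{i\}$ for $x_i$ and $x_i'$, and $e$ for $z_e$ and $y_e$. Every $i\in[m]$ lies in the scope of at most $\Delta=2d+2$ variables. So the number $n$ of variables satisfies $2m\leq n\leq\Delta m$.

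The formula $F_n$ states the equations of $L$ in the variables $x_i$ and defines each remaining variable in terms of the $x_i$. Each of these conditions involves a bounded number of variables and is written as a CNF directly. The set of models of $F_n$ is $C$, and $F_n$ satisfies the first part of Theorem~\ref{thm:main}.

For a set $A$ of assignments and distinct variables $p,p'$, let
\[A[p,p']=\{(a(p),a(p'))\mid a\in A\}.\]
The graph $([m],E)$ can be read off from the sets $C[p,p']$.

\begin{lemma}\label{lem:patterns}
For $i\in[m]$ we have $C[x_i,x_i']=\{(0,0),(1,1)\}$. For $i\in e\in E$ and $p\in\{x_i,x_i'\}$ we have $C[p,z_e]=\bits^2\setminus\{(0,1)\}$. For every other unordered pair of distinct variables, $C[p,p']=\bits^2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rank}, the codewords of $L$ take all possible values on any set of at most four coordinates. This gives the first two statements. In each remaining case, one of the two variables is of the form $x_i$, $x_i'$ or $y_e$ and has a coordinate in its scope that is outside the scope of the other, or else the pair is $z_e,z_f$ with $e\neq f$. In the former situation, changing that coordinate flips one variable and preserves the other, and neither variable is constant. In the latter, set the common coordinate of $e$ and $f$, if there is one, to~$1$. The values of $z_e$ and $z_f$ can then be chosen independently.
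\end{proof}

\section{Dense sets of models}

A circuit works with subsets of $C$, and these may satisfy relations that $C$ does not. We show that, for a dense subset, all new relations between two variables are confined to a small part of the formula. Call a pair of distinct variables $p,p'$ \emph{deficient} for $A\subseteq C$ if $A[p,p']\neq C[p,p']$.

\begin{lemma}\label{lem:dense}
Let $t>0$ and $A\subseteq C$ with $|A|>2^{-t/20}|C|$. There is a set $U\subseteq[m]$ with $|U|\leq4t$ that meets $\scope(p)\cup\scope(p')$ for every pair $p,p'$ that is deficient for $A$.
\end{lemma}

\begin{proof}
Choose a maximal family of deficient pairs for which the sets $\scope(p)\cup\scope(p')$ are pairwise disjoint. Call these sets $U_1,\dots,U_k$ and let $U$ be their union. By maximality, $U$ meets the scopes of every deficient pair. As $|U|\leq4k$, it suffices to prove $k<t$.

For each $j$, some assignment to $U_j$ is taken by no codeword in $\enc^{-1}(A)$. Since $|U_j|\leq4$, these codewords have at most $2^{|U|}(15/16)^k$ different restrictions to $U$. Each restriction extends to at most $2^{-\rk_L(U)}|L|$ codewords. Using~\eqref{eq:rank} and $\log(16/15)>0.09$, we obtain
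\[\frac{|A|}{|C|}\leq2^{0.01|U|}\Big(\frac{15}{16}\Big)^k\leq2^{0.04k-0.09k}=2^{-k/20}.\]
Thus $k<t$.
\end{proof}

\section{Lower bounds for circuits with renamings}

We now verify the two rigidity conditions. Fix a constant $0<\varepsilon\leq1$ with
\[4\varepsilon d<\beta\delta\qquad\text{and}\qquad16\varepsilon\Delta\,(1+2d/\gamma)\leq\delta/2.\]
Put $t=\varepsilon m$ and $\tau=2^{-t/20}|C|$. Note that $\tau\geq1$, because $|C|\geq2^{0.99m}$.

\begin{lemma}\label{lem:r1}
If $m$ is sufficiently large, every renaming displaces at most $\tau$ points of $C$.
\end{lemma}

\begin{proof}
Let $\pi$ be a renaming, with permutation $\sigma$ of the variables and signs $s_p$. Let $A=\{a\in C\mid\pi(a)\in C\}$. If $|A|\leq\tau$, there is nothing to prove. We assume $|A|>\tau$ and show that $\pi$ fixes every point of $A$.

Apply Lemma~\ref{lem:dense} to $A$ and to $\pi(A)$, obtaining sets $U$ and $U'$. Call a variable $p$ \emph{clean} if $\scope(p)\cap U=\emptyset$ and $\scope(\sigma(p))\cap U'=\emptyset$. At most $8t\Delta$ variables are not clean. For distinct clean variables $p,p'$ we have
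\begin{equation}\label{eq:clean}
C[\sigma(p),\sigma(p')]=\pi(A)[\sigma(p),\sigma(p')]=A[p,p']+(s_p,s_{p'})=C[p,p']+(s_p,s_{p'}).
\end{equation}
Call $i\in[m]$ \emph{good} if all variables whose scope contains $i$ are clean. At most $b=16t\Delta$ coordinates are not good.

Let $i$ be good. By~\eqref{eq:clean} and Lemma~\ref{lem:patterns}, the permutation $\sigma$ maps $\{x_i,x_i'\}$ to a pair $\{x_j,x_j'\}$. Put $\theta(i)=j$. This map is injective on the good coordinates, and we extend it to a permutation $\theta$ of $[m]$.

\medskip\noindent\textit{Claim 1.} The permutation $\theta$ moves at most $2db/\gamma$ coordinates.

\smallskip\noindent\textit{Proof.} Let $e=\{i,j\}\in E$ have two good ends. By~\eqref{eq:clean}, both $C[\sigma(x_i),\sigma(z_e)]$ and $C[\sigma(x_j),\sigma(z_e)]$ have three elements. Lemma~\ref{lem:patterns} shows that $\sigma(z_e)=z_f$ for an edge $f\in E$ containing $\theta(i)$ and $\theta(j)$. So $\theta(e)\in E$. At most $db$ edges have an end that is not good. Hence $|E\mathbin{\triangle}\theta(E)|\leq2db$, and Theorem~\ref{thm:gw} gives the claim.\hfill$\lrcorner$

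\medskip\noindent\textit{Claim 2.} If $i$ is good and lies on an edge of $E$, then $s_{x_i}=0$.

\smallskip\noindent\textit{Proof.} Let $i\in e\in E$. The variables $x_i$ and $z_e$ are clean, and $\sigma(x_i)\in\{x_{\theta(i)},x'_{\theta(i)}\}$. By~\eqref{eq:clean} and Lemma~\ref{lem:patterns}, both $C[x_i,z_e]$ and $C[\sigma(x_i),\sigma(z_e)]$ omit exactly the pair $(0,1)$. They differ by the translation $(s_{x_i},s_{z_e})$, which must therefore be zero.\hfill$\lrcorner$

\medskip
Now let $a\in A$, and write $a=\enc(u)$ and $\pi(a)=\enc(u')$. If $i$ is good, is fixed by $\theta$ and lies on an edge of $E$, then
\[u_i'=(\pi a)(\sigma(x_i))=a(x_i)=u_i.\]
The graph $([m],E)$ has no nontrivial automorphism, so it has at most one isolated vertex. Thus $u$ and $u'$ differ in at most $b+2db/\gamma+1\leq\delta m/2+1<\delta m$ positions. Both are codewords, so $u=u'$ and $\pi(a)=a$.
\end{proof}

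\begin{lemma}\label{lem:r2}
Let $P_1,P_2$ be a partition of the variables, and let $A_\nu$ be a set of at least two assignments to $P_\nu$ for $\nu=1,2$. If $A=A_1\times A_2$ is contained in $C$, then $|A|\leq\tau$.
\end{lemma}

\begin{proof}
Let $V_\nu=\{i\mid x_i\in P_\nu\}$. The set $A$ has two distinct elements that differ only on $P_\nu$. They encode distinct codewords that differ only on $V_\nu$, so $|V_\nu|\geq\delta m$. Consequently, at least $\beta\delta m$ edges of $E'$ join $V_1$ and $V_2$.

Let $e=\{i,j\}$ be such an edge and let $p$ be the variable with scope $e$. Name the ends so that $p$ and $x_i$ lie in the same part. We claim that the pair $x_j,p$ is deficient for $A$. If $p=z_e$, this holds because $A[x_j,p]$ is a Cartesian product while $C[x_j,p]$ has three elements. If $p=y_e$, then $x_j=x_i+y_e$ is determined by the variables of the other part, so it is constant on $A$.

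Suppose that $|A|>\tau$. Then the set $U$ from Lemma~\ref{lem:dense} meets all these edges. But it meets at most $4td<\beta\delta m$ edges of $E'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first part was established in Section~\ref{sec:construction}. A renaming maps a Cartesian product to a Cartesian product, with factors of the same sizes, with respect to some partition of the variables. So Lemmas~\ref{lem:r1} and~\ref{lem:r2} show that $C$ is $\tau$-rigid for the group of renamings. By Lemma~\ref{lem:rigid}, a circuit for $S\subseteq C$ has at least $2^{\varepsilon m/20-1}|S|/|C|$ gates. Since $n\leq\Delta m$, the theorem follows.
\end{proof}

For decision circuits, and thus for Sym-DDG and Sym-FBDD, the bound extends to formulas in disjunctive normal form.

\begin{corollary}
The function $\neg F_n$ has a DNF formula of size $O(n)$, but every decision circuit with renamings for it has size $2^{\Omega(n)}$.
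\end{corollary}

\begin{proof}
A decision circuit of size $s$ can be complemented gate by gate if union gates are allowed. Complementation commutes with decision and renaming gates, and
\[\overline{S_h\times S_{h'}}=(\overline{S_h}\times\bits^{k(h')})\cup(\bits^{k(h)}\times\overline{S_{h'}}).\]
This yields a circuit with renamings of size $O(s+n)$ for $F_n$.
\end{proof}

\section{Affine maps}

A compiler that can reason about parities might identify subproblems up to an affine change of variables. The formulas $F_n$ do not resist this, since translating $u$ by a codeword acts on $\enc(u)$ by an affine map. Replacing the conjunctions by random functions of logarithmically many coordinates repairs the construction.

\begin{theorem}\label{thm:affine}
For infinitely many $n$ there is a CNF formula with $n$ variables and $n^{O(1)}$ clauses for which every circuit with affine maps has size $2^{\Omega(n)}$.
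\end{theorem}

\begin{proof}
Let $L\subseteq\bits^m$ be the code from Lemma~\ref{lem:code}. Fix an integer $r\geq120$ with $(1-\delta)^{r/40}\leq1/4$, and assume that $m$ is large. Put $w=\lceil20\log m\rceil$ and $b=\lfloor m/w\rfloor$. We use $r$ partitions of $[m]$, each consisting of $b$ blocks with sizes between $w$ and $2w$. List all their blocks as $B_1,\dots,B_M$, where $M=rb$. Note that $rm/2\leq wM\leq rm$.

\medskip\noindent\textit{Claim 1.} The partitions can be chosen so that any two distinct codewords agree on fewer than $M/20$ blocks.

\smallskip\noindent\textit{Proof.} Fix the block sizes and choose the partitions independently and uniformly at random. Let $D\subseteq[m]$ with $|D|\geq\delta m$. The probability that a given family of at least $M/20$ blocks avoids $D$ is at most $(1-\delta)^{wM/20}\leq4^{-m}$. There are at most $2^{m+M}<4^m$ choices for $D$ and the family.\hfill$\lrcorner$

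\medskip
Fix such partitions. Choose functions $T_j\colon\bits^{B_j}\to\bits^w$ independently and uniformly at random, and redefine
\[\enc(u)=\big(u,T_1(u|_{B_1}),\dots,T_M(u|_{B_M})\big),\qquad C=\enc(L).\]
The number of variables is $n=m+wM\leq(r+1)m$. Each new variable is a function of at most $2w$ old ones, so $C$ is the set of models of a CNF formula with $n^{O(1)}$ clauses.

\medskip\noindent\textit{Claim 2.} With positive probability, no affine bijection displaces more than $2^{m/3}$ points of $C$.

\smallskip\noindent\textit{Proof.} Let $k=\lceil3n^2/m\rceil$, so that $2k\leq m^2$. Given pairs of codewords $(u_1,u_1'),\dots,(u_{i-1},u_{i-1}')$, call a word \emph{fresh} on a block if its restriction to that block differs from the restrictions of all these codewords.

Consider a word that is fresh on fewer than $M/10$ blocks. In one of the partitions it is fresh on fewer than $b/10$ blocks, and these cover at most $m/5$ coordinates. The word is specified by that partition, the set of its fresh blocks, its values on them, and one earlier codeword for each other block. For $i\leq k$, the number of such words is therefore at most
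\[r\cdot2^b\cdot2^{m/5}\cdot(2k)^b\leq r\cdot2^{b+m/5+m/10}<2^{m/3}.\]
Call a sequence $(u_1,u_1'),\dots,(u_k,u_k')$ of pairs of codewords \emph{admissible} if, for every $i$, we have $u_i\neq u_i'$ and $u_i$ is fresh on at least $M/10$ blocks with respect to the earlier pairs. This notion does not depend on the functions $T_j$. If $\pi$ displaces more than $2^{m/3}$ points, the count above lets us greedily choose an admissible sequence with
\begin{equation}\label{eq:witness}
\enc(u_i)=\pi^{-1}(\enc(u_i'))\qquad\text{for all }i\in[k].
\end{equation}

Fix $\pi$ and an admissible sequence. Reveal the values of the functions $T_j$ needed to encode $u_1',u_1,u_2',u_2,\dots$, in this order. When we reach $u_i$, the right-hand side of the $i$-th equation in~\eqref{eq:witness} is known. By Claim~1, there are at least $M/20$ blocks $B_j$ on which $u_i$ is fresh and differs from $u_i'$. For these blocks the values $T_j(u_i|_{B_j})$ are still independent and uniform. So the $i$-th equation holds with conditional probability at most $2^{-wM/20}\leq2^{-3m}$.

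There are at most $2^{2n^2}$ affine bijections and at most $2^{2mk}$ sequences. The probability that~\eqref{eq:witness} holds for some choice is thus at most $2^{2n^2+2mk-3mk}<1$.\hfill$\lrcorner$

\medskip
Fix functions $T_j$ as in Claim~2. Suppose that $\pi(A_1\times A_2)\subseteq C$, where $\pi$ is an affine bijection and $|A_1|,|A_2|\geq2$. Take distinct $a,a'\in A_1$ and let $\rho$ be the translation by $(a+a',0)$. The map $\pi\rho\pi^{-1}$ displaces every point of $\pi(\{a\}\times A_2)$. Hence $|A_2|\leq2^{m/3}$, and likewise $|A_1|\leq2^{m/3}$. So $C$ is $2^{2m/3}$-rigid for the affine group. As $|C|\geq2^{0.99m}$, Lemma~\ref{lem:rigid} gives the lower bound $2^{0.99m-2m/3-1}=2^{\Omega(n)}$.
\end{proof}

\section{Separating the languages}

The functions considered so far do not separate Sym-FBDD from decision-DNNF, or Sym-DDG from d-DNNF. For this purpose we give an encoding that keeps ordinary representations small and makes renamings useless for decision circuits.

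Let $f\subseteq\bits^n$. A \emph{symbol} is a tuple $(i,b,j)\in[n]\times\bits\times[3]$, with \emph{index} $i$ and \emph{value} $b$. The three symbols with the same index and value form a \emph{triple}. Give each symbol its own \emph{bundle} of variables, so that the $6n$ bundles have the distinct sizes $6n+1,\dots,12n$. A \emph{choice} picks one symbol for each index. It is encoded by setting the bundles of the chosen symbols to $1$ and the other bundles to~$0$. Let $f^*$ be the set of encodings of the choices whose vector of values lies in $f$. This is a function of $O(n^2)$ variables.

\begin{theorem}\label{thm:lifting}
Let $f\subseteq\bits^n$.
\begin{enumerate}
\item If $f$ has an FBDD, a decision-DNNF or a d-DNNF of size $s$, then $f^*$ has a representation of the same kind of size $s\cdot n^{O(1)}$.
\item If $f^*$ has a decision circuit with renamings of size $s$, then $f$ has a decision-DNNF of size $O(ns)$. If the circuit has no product gates, then $f$ has an FBDD of size $O(ns)$.
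\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, add redundant tests so that the root mentions all variables and the children of each disjunction or decision node mention the same variables. This costs a factor $O(n)$. The bundles with index $i$ have six valid assignments. A decision tree of size $O(n)$ rejects all other assignments to them and determines the value of the chosen symbol. Substitute this tree for each test of the $i$-th variable and for each of its literals.

For the second part, we may assume $f\neq\emptyset$. A \emph{state} consists of a set $X\subseteq[n]$, a set $\Sigma_i$ of symbols with index $i$ for each $i\in X$, and a set $Q\subseteq\bits^X$. Its choices are the elements of $\prod_{i\in X}\Sigma_i$ whose vector of values lies in $Q$. A triple is \emph{full} if it is contained in some $\Sigma_i$. The \emph{trace} of the state is
\[\{v\in Q\mid\text{for all }i\in X\text{, the triple with index $i$ and value $v_i$ is full}\}.\]
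We always discard symbols that occur in no choice. This does not change the trace. A gate $g$ \emph{represents} a state if the trace is nonempty and $S_g$ can be obtained by encoding the choices on the bundles of $\bigcup_i\Sigma_i$, appending constant coordinates, and applying a renaming. In this case every $\Sigma_i$ contains a full triple. The output gate represents a state with $X=[n]$ and trace $f$.

\medskip\noindent\textit{Claim 1.} All states represented by a gate $g$ have the same set $X$ and the same trace.

\smallskip\noindent\textit{Proof.} Call two nonconstant coordinates of $S_g$ equivalent if their sum is constant on $S_g$. This relation is preserved by renamings,  and its classes are unions of bundles. The bundle of a symbol in a full triple is a class by itself. Indeed, take a choice that uses this symbol and replace the symbol by either of the other two members of the triple. Only its own bundle changes under both replacements. A class with two or more bundles has more than $12n$ elements. Hence a triple is full if and only if the three sizes of its bundles occur as sizes of classes. This identifies $X$ and the bundles of the full triples.

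Pick one coordinate from each bundle of a full triple. Before renaming, these coordinates take the patterns $100$, $010$, $001$ and possibly $000$. In each coordinate, the value $1$ occurs in exactly one pattern and the value $0$ in at least two. So the signs of the renaming on these bundles are determined as well. We can therefore read off from each element of $S_g$ which symbols of full triples it uses, and this determines the trace.\hfill$\lrcorner$

\medskip
For a gate $g$ that represents a state, let $f_g$ be the trace, and let $\hat f_g$ be obtained from $f_g$ by deleting its constant coordinates. By induction we construct a decision-DNNF node $N_g$ that computes $\hat f_g$ and mentions only the variables of $\hat f_g$. For an input gate, $N_g$ is the constant true. For a renaming gate, the child represents the same state and we use its node.

Let $g$ be a decision gate. If the tested coordinate is constant on $S_g$, one child represents the same state. Otherwise the coordinate lies in the bundle of a symbol $(i,b,j)$. One child corresponds to the state in which this symbol is removed. Its trace is $\{v\in f_g\mid v_i\neq b\}$. If this is all of $f_g$, we use the node of that child. If not, the triple of the symbol is full. The other child corresponds to the state in which the symbol is chosen and $i$ is removed from $X$. Its trace is $\{v|_{X\setminus\{i\}}\mid v\in f_g,\ v_i=b\}$. If the first of the two traces is empty, we use the node of the second child. Otherwise both children represent states. Then $N_g$ tests the $i$-th variable, checks on each branch the variables that have become constant, and continues with the node of the appropriate child. This adds $O(n)$ decision nodes, and no variable is tested twice on a path.

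Finally, let $g$ be a product gate. On two coordinates from the bundles of one set $\Sigma_i$, the encodings take the patterns $\{00,11\}$ or $\{00,01,10\}$, since $|\Sigma_i|\geq3$. Neither set is a Cartesian product. So all bundles of $\Sigma_i$ belong to the same factor, and we obtain a partition $X=X_1\cup X_2$ along which the set of choices is a product. Each factor is closed under replacing a symbol by another one from $\Sigma_i$ with the same value. Hence the children represent states on $X_1$ and $X_2$, and $f_g$ is the product of their traces. We let $N_g$ be the conjunction of their nodes.

Checking the constant coordinates of $f$ above the node of the output gate completes the construction. Conjunction nodes arise only from product gates.
\end{proof}

There are functions with decision-DNNFs of polynomial size but no FBDDs of polynomial size~\cite{Razgon}. There are also functions with d-DNNFs of polynomial size whose decision-DNNFs have size $2^{n^{\Omega(1)}}$~\cite{Beame}. Applying Theorem~\ref{thm:lifting} to them gives the following.

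\begin{corollary}
There is a family of functions with decision-DNNFs of polynomial size that has no Sym-FBDDs of polynomial size. There is a family with d-DNNFs of polynomial size whose Sym-DDGs have size $2^{n^{\Omega(1)}}$.
\end{corollary}

\section{Discussion}

We have shown that renamings, which can shrink representations exponentially, do not improve the worst case of compiling CNF formulas beyond a constant factor in the exponent. The same is true for model counting with symmetric component caching. The models of our formulas are easy to count by eliminating the defined variables and computing the dimension of the code. Preprocessing of this kind changes the function being compiled and is not covered by the lower bound.

Three questions remain. First, we do not know explicit formulas of linear size that require exponential circuits with affine maps. By Lemma~\ref{lem:rigid}, it would suffice to verify the two rigidity conditions for the affine group. Second, Theorem~\ref{thm:lifting} treats only decision circuits. A version that handles union gates could separate DNNF from deterministic DNNF with renamings. Third, our proof depends on distinct models being far apart, so it says nothing about monotone formulas. It would be interesting to know whether the vertex covers of a robustly self-ordered expander already require circuits with renamings of exponential size.

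\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon.
\newblock Explicit expanders of every degree and size.
\newblock {\em Combinatorica}, 41(4):447--463, 2021.

\bibitem{Bart}
A.~Bart, F.~Koriche, J.-M. Lagniez, and P.~Marquis.
\newblock Symmetry-driven decision diagrams for knowledge compilation.
\newblock In {\em Proceedings of ECAI}, 2014.

\bibitem{Beame}
P.~Beame, J.~Li, S.~Roy, and D.~Suciu.
\newblock Lower bounds for exact model counting and applications in probabilistic databases.
\newblock In {\em Proceedings of UAI}, 2013.

\bibitem{BovaExpander}
S.~Bova, F.~Capelli, S.~Mengel, and F.~Slivovsky.
\newblock A strongly exponential separation of {DNNFs} from {CNF} formulas.
\newblock arXiv:1411.1995, 2014.

\bibitem{BovaCommunication}
S.~Bova, F.~Capelli, S.~Mengel, and F.~Slivovsky.
\newblock Knowledge compilation meets communication complexity.
\newblock In {\em Proceedings of IJCAI}, 2016.

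\bibitem{Darwiche}
A.~Darwiche.
\newblock Decomposable negation normal form.
\newblock {\em J. ACM}, 48(4):608--647, 2001.

\bibitem{DarwicheMarquis}
A.~Darwiche and P.~Marquis.
\newblock A knowledge compilation map.
\newblock {\em J. Artif. Intell. Res.}, 17:229--264, 2002.

\bibitem{Duris}
P.~\v{D}uri\v{s}, J.~Hromkovi\v{c}, S.~Jukna, M.~Sauerhoff, and G.~Schnitger.
\newblock On multi-partition communication complexity.
\newblock {\em Inf. Comput.}, 194(1):49--75, 2004.

\bibitem{GoldreichWigderson}
O.~Goldreich and A.~Wigderson.
\newblock Robustly self-ordered graphs: Constructions and applications to property testing.
\newblock {\em TheoretiCS}, 1, 2022.

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\newblock The ellipsoid method and its consequences in combinatorial optimization.
\newblock {\em Combinatorica}, 1(2):169--197, 1981.

\bibitem{Gryaznov}
S.~Gryaznov, P.~Pudl\'ak, and N.~Talebanfard.
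\newblock Linear branching programs and directional affine extractors.
\newblock In {\em Proceedings of CCC}, 2022.

\bibitem{HuangDarwiche}
J.~Huang and A.~Darwiche.
\newblock The language of search.
\newblock {\em J. Artif. Intell. Res.}, 29:191--219, 2007.

\bibitem{KitchingBacchus}
M.~Kitching and F.~Bacchus.
\newblock Symmetric component caching.
\newblock In {\em Proceedings of IJCAI}, 2007.

\bibitem{Quist}
A.-J. Quist, A.~de~Colnet, T.~Reps, and A.~Laarman.
\newblock Generalized {LIMDDs}: Succinctness and canonicity for decision diagrams modulo a group.
\newblock arXiv:2609.35271, 2026.

\bibitem{Razgon}
I.~Razgon.
\newblock On the read-once property of branching programs and {CNFs} of bounded treewidth.
\newblock {\em Algorithmica}, 75(2):277--294, 2016.

\bibitem{SipserSpielman}
M.~Sipser and D.~A. Spielman.
\newblock Expander codes.
\newblock {\em IEEE Trans. Inf. Theory}, 42(6):1710--1722, 1996.

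\bibitem{Szeider}
S.~Szeider.
\newblock The complexity of resolution with generalized symmetry rules.
\newblock {\em Theory Comput. Syst.}, 38(2):171--188, 2005.

\bibitem{Urquhart}
A.~Urquhart.
\newblock The symmetry rule in propositional logic.
\newblock {\em Discrete Appl. Math.}, 96--97:177--193, 1999.

\bibitem{SymGanak}
T.~van Bremen, V.~Derkinderen, S.~Sharma, S.~Roy, and K.~S. Meel.
\newblock Symmetric component caching for model counting on combinatorial instances.
\newblock In {\em Proceedings of AAAI}, 2021.

\end{thebibliography}

\end{document}
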